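\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact instability thresholds of a matter wave in a matter grating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically where the flow of a Bose-Einstein condensate through a second, periodically modulated condensate becomes unstable. For a miscible one-dimensional mixture, at any lattice depth and coupling, we prove that energetic instability starts at long wavelength and strictly precedes dynamical instability. When one condensate is at rest and the quasimomentum of the other is at most $1/\pi$ of its zone-edge value, a condition on the $4\times4$ Hessian of the equation of state makes the whole Bogoliubov spectrum real. In this range dynamical instability sets in exactly where the condition first fails. The condition also gives the threshold for two moving, weakly interacting condensates of different effective mass. For a single repulsive condensate in a sinusoidal lattice, we prove that dynamical instability starts at the zone edge.
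\end{abstract}

\maketitle

A superfluid moving through a periodic potential can decay in two ways. It is energetically (Landau) unstable when some excitation lowers its energy, and dynamically unstable when some Bogoliubov frequency is not real \cite{wuniu}. Both regimes have been observed with Bose-Einstein condensates in optical lattices \cite{exp}. For a single condensate, numerical work \cite{wuniu,machholm} and the Kronig-Penney model \cite{danshita} suggest a simple pattern: energetic instability starts with long waves, and dynamical instability with period doubling. The rigorous results that we know of concern special exact solutions \cite{bcdk}, or real standing waves, which carry no current \cite{bronski}.

The problem is harder when the lattice has excitations of its own. Barontini and Modugno \cite{bm} considered a mixture in which only one species feels the optical potential and acts as a grating for the other. They computed the stability diagrams numerically, and traced the unstable regions to phonon-antiphonon resonances in the limit where the lattice depth and the interspecies coupling both vanish. Bloch waves of mixtures were also studied in Ref.~\cite{hooley}, and analytic criteria are known for tight-binding models \cite{tb} and for uniform systems \cite{law,abad,recent}. In a lattice of arbitrary depth, long waves obey hydrodynamic equations \cite{machholm,hydro}. These give only a necessary condition for stability, since a resonance at finite wavelength might become unstable first.

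In this Letter we obtain exact thresholds for the continuum problem without expanding in the lattice depth. We find the energetic threshold in all three flow configurations of Ref.~\cite{bm}. Our main result concerns the two configurations in which one condensate is at rest. In a range of quasimomenta that does not depend on the lattice or on the couplings, we show that no resonance can precede the long-wave one, so that the equation of state fixes the dynamical threshold. We extend this to two moving condensates when the interactions are weak. Finally we treat the limit of vanishing interspecies coupling at arbitrary depth, which includes a proof of the single-condensate pattern recalled above.

The mixture obeys the Gross-Pitaevskii equations
\begin{equation}
i\partial_t\Psi_j=\Big[-\lambda_j\partial_x^2+V_j+\sum_l g_{jl}|\Psi_l|^2\Big]\Psi_j ,
\end{equation}
with $j=1,2$. In the units of Ref.~\cite{bm}, $\lambda_1=m_2/m_1$, $\lambda_2=1$, $V_1=0$ and $V_2=s\cos^2x$. The period is $\pi$, and the zone edge lies at quasimomentum $1$. Unless stated otherwise, we use only that $\lambda_j>0$ and that the $V_j$ are real, smooth and $\pi$-periodic. We set $\gamma=|g_{12}|$ and assume $g_{jj}>0$ and $0<\gamma^2<g_{11}g_{22}$. Brackets $\av{\cdot}$ denote the average over a period.

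The flow is the Bloch wave $\psi_j$ of lowest energy with mean densities $n_j$ and quasimomenta $0\le k_j<1$. As in Ref.~\cite{bm}, configurations \textit{A}, \textit{B} and \textit{C} have $(k_1,k_2)=(k,0)$, $(0,k)$ and $(k,k)$. A minimizer exists by compactness, and it has no nodes. Indeed, for $k_j=0$ it can be taken positive. For $k_j\ne0$ a node would make $\psi_j$ a multiple of a real function, which the Bloch factor $e^{i\pi k_j}$ forbids. Thus $\psi_j=\sqrt{\rho_j}\,e^{i\theta_j}$, and $\theta_j$ advances by $\pi k_j$ per period, since other windings cost more energy. With $v_j=2\lambda_j\theta_j'$, the constant current is
\begin{equation}
J_j=\rho_jv_j=2\Lambda_jk_j,\qquad \Lambda_j=\lambda_j/\av{1/\rho_j}.
\end{equation}
Here $\Lambda_j/\lambda_j$ is Leggett's superfluid density \cite{leggett}.

We perturb $\psi_j$ into $\psi_j[1+\sigma_j(h_j+i\chi_j)]$, with $\sigma_1=1$ and $\sigma_2=-\mathrm{sgn}\,g_{12}$, and write $\eta_j=2\rho_jh_j$. The linearized equations are
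\begin{gather}
\partial_t\eta_j+I_j'=0,\qquad I_j=v_j\eta_j+2\lambda_j\rho_j\chi_j',\label{cont}\\
\partial_t\chi_j+v_j\chi_j'-\frac{\lambda_j}{\rho_j}(\rho_jh_j')'+g_{jj}\eta_j-\gamma\eta_{3-j}=0.\label{phase}
\end{gather}
Their coefficients are real and periodic, so it suffices to take for $h$ and $\chi$ complex Bloch functions of quasimomentum $0\le q\le1$. With $w_j=1/(4\lambda_j\rho_j)$, the conserved second-order energy is
\begin{align}
Q&=S[h]+\sum_j\av{w_j|I_j|^2},\\
S[h]&=\sum_j\Big(T_j[h_j]+\frac{g_{jj}}2\av{|\eta_j|^2}\Big)-\gamma\,\re\av{\eta_1^*\eta_2},\nonumber
\end{align}
where $T_j[f]=\av{\lambda_j\rho_j|f'|^2-4w_jJ_j^2|f|^2}$. For each species we introduce a coordinate $y$, again of period $\pi$, through $dy=dx/(\rho_j\av{1/\rho_j})$. It removes the modulation from $T_j$:
\begin{equation}
T_j[f]=\Lambda_j\av{|\partial_yf|^2-4k_j^2|f|^2}_y .\label{flat}
\end{equation}

For periodic $h$ we define
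\begin{equation}
\nu_j=\av{\eta_j},\qquad b_j=\av{w_jv_j\eta_j}=k_j\av{h_j}_y .
\end{equation}
Minimizing $Q$ over periodic $\chi$ makes $I_j$ constant and leaves
\begin{equation}
S[h]+\sum_j4\Lambda_j|b_j|^2>0\qquad(h\ne0).\label{per}
\end{equation}
The sign follows from miscibility and Eq.~(\ref{flat}), because nonconstant Fourier components have wave number at least $2$. Perturbations with $q=0$ are therefore stable in both senses. The left side of Eq.~(\ref{per}) is also the second variation, at any positive densities, of the energy with the phases eliminated. That functional is thus strictly convex. Hence the flow is unique up to constant phases and, by the implicit function theorem, smooth in the parameters. We call $E(n_1,n_2,k_1,k_2)$ its mean energy density and $E''$ the Hessian of $E$.

We begin with energetic instability. For $q\ne0$ every Bloch function is the derivative of another one, so $\chi$ can be chosen to make $I_j=0$. The flow is then unstable at $q$ exactly when $S$ has a negative direction. The pair $|h|=(|h_1|,|h_2|)$ is periodic, and the diamagnetic inequality $\big||h_j|'\big|\le|h_j'|$ \cite{lieb} gives
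\begin{equation}
S[h]\ge S[|h|].\label{dia}
\end{equation}
Thus $S\ge0$ at $q=0$ implies $S\ge0$ at all $q$. Conversely, a periodic negative direction $p$ yields negative directions $e^{iqx}p$ for all small $q$. The usual Perron-Frobenius argument applies as well. A nonnegative periodic ground state of $S$ is positive by the maximum principle, and equality in Eq.~(\ref{dia}) then forces a common constant phase. The ground level at $q=0$ is therefore simple and lies strictly below all levels at $q\neq0$.

To relate $S$ to $E$, let $h_j$ and $\chi_j'$ be arbitrary real periodic functions. They change $n_j$ by $\sigma_j\nu_j$ and $k_j$ by $\sigma_j\av{\chi_j'}$. The minimum of $Q$ at a fixed vector $z$ of these four changes is $z^TE''z/2$, while its minimum over $\chi'$ at fixed $h$ is $S[h]$. We conclude that \textit{the flow is energetically stable if and only if $E''\ge0$, and that otherwise it is energetically unstable at every small $q>0$.}

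For dynamical instability we take a time dependence $e^{-i\omega t}$ with $0<q\le1$, and define $c$ and $N_j$ by
\begin{equation}
\omega=\frac{2c}{\pi}\sin\frac{\pi q}{2},\quad
N_j(x)=\frac{e^{-i\pi q/2}}{\pi}\int_x^{x+\pi}\!\eta_j(z)\,dz .
\end{equation}
Integrating Eq.~(\ref{cont}) over a period gives $I_j=cN_j$, that is, $\chi_j'=2w_j(cN_j-v_j\eta_j)$. We multiply Eq.~(\ref{phase}) by $\eta_j^*/2$, use $-i\omega\eta_j^*=c(N_j^*)'$, integrate by parts and sum over $j$. The result is $L_q(c)[h]=0$, where
\begin{gather}
L_q(c)[h]=S[h]+2cB[h]-c^2D[h],\label{pencil}\\
B=\sum_j\av{w_jv_j\re\eta_j^*N_j},\qquad D=\sum_j\av{w_j|N_j|^2}.\nonumber
\end{gather}
The same steps with an arbitrary test function show that the Bogoliubov frequencies correspond exactly to the values of $c$ at which the operator $L_q(c)$ has a kernel. These operators have compact resolvent. Once $e^{iqx}$ is factored out, they depend continuously on $k$ and $q$ down to $q=0$, where $N_j=\nu_j$.

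For real periodic $h$ we have $B=\sum_jb_j\nu_j$ and $D=\sum_j\nu_j^2/(4\Lambda_j)$, and $L_0(c)[h]$ is the minimum over $\chi'$ of $Q-c\sum_j\nu_j\av{\chi_j'}$. Hence $L_0(c)\ge0$ for some real $c$ if and only if
\begin{equation}
E''-c\begin{pmatrix}0&\mathbf 1_2\\ \mathbf 1_2&0\end{pmatrix}\ge0\quad\text{for some real }c.\label{H}
\end{equation}
The zeros of the determinant of this matrix are the four sound velocities of the two-component version of lattice hydrodynamics \cite{machholm}. A value of $c$ that makes it positive definite lies between the middle two. We may always take $c\ge0$: if a negative $c$ works, then $S[|h|]\ge L_0(c)[|h|]\ge0$, and $c=0$ works too.

In each configuration, let $k_L$, $k_d$ and $k_h$ be the infima of the $k$ at which the flow is energetically unstable, is dynamically unstable, and violates Eq.~(\ref{H}), respectively. We set them to $1$ if there is no such $k$. The admissible $c$ are locally bounded, so Eq.~(\ref{H}) still holds at $k_h$ when $k_h<1$.

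We shall use two consequences of Eq.~(\ref{pencil}). The first is familiar from the theory of overdamped systems \cite{duffin}. Since $D[h]>0$ for $q\ne0$ and $h\ne0$, a mode with nonreal frequency has $L_q(c)[h]<0$ for every real $c$. To prove stability it is therefore enough to find, for each $h$, one real $c$ with $L_q(c)[h]\ge0$. This $c$ may depend on $h$.

The second is a merging argument. Let $\ell(c)$ be the lowest eigenvalue of $L_q(c)$, a concave function of real $c$. Suppose that at some $(q_0,k_0)$ its maximum is $\ell(c_0)=0$, and that this eigenvalue is simple, with normalized eigenfunction $a$ and $D[a]>0$. Stationarity gives $B[a]=c_0D[a]$, whence $\ell(c)\le-(c-c_0)^2D[a]$. A simple eigenvalue continues analytically to complex $c$ and is continuous in $q$ and $k$ \cite{kato}. As $c_0$ is an isolated zero, Rouch\'e's theorem gives zeros near $c_0$ for all $k$ near $k_0$. If at such a $k$ no real $c$ makes $L_{q_0}(c)\ge0$, these zeros are not real, and they remain so for $q$ near $q_0$. The flow at that $k$ is then dynamically unstable.

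As a first application, \textit{in all three configurations $k_d>k_L$ whenever $k_L<1$.} Below $k_L$ we take $c=0$. Since $S>0$ at rest, $k_L>0$, and the positive null vector $a$ of $S$ at $k_L$ has $B[a]>0$. So $L_0(c)$ is positive definite for a small $c>0$. The same is true of $L_q(c)$ for $q$ up to some $q_1>0$ and $k$ near $k_L$. For $q\ge q_1$ the form $L_q(0)=S$ is positive definite at $k_L$, and hence nearby.

We now come to the main result. \textit{In configurations A and B, for any lattice depth and any miscible couplings, a flow with $k\le1/\pi$ that satisfies Eq.~(\ref{H}) is dynamically stable. Moreover,}
\begin{equation}
k_d=k_h\qquad\text{\textit{whenever }}k_h\le1/\pi .\label{main}
\end{equation}
The formulas are symmetric in the species, so in the proof we label the moving condensate by $1$. Then $T_2\ge0$, and completing the square in $\eta_2$ gives
\begin{equation}
S[h]\ge S_*[h_1]\equiv T_1[h_1]+2\Big(g_{11}-\frac{\gamma^2}{g_{22}}\Big)\av{\rho_1^2|h_1|^2}.
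\end{equation}
By Eq.~(\ref{flat}), $k\le1/\pi$ implies that
\begin{equation}
S_*\text{ is positive definite at }q=2/\pi .\label{hyp}
\end{equation}
This is the only use of the bound on $k$, so the result extends as far as Eq.~(\ref{hyp}) holds.

For a positive periodic function $a_j$ we define a stiffness $\kappa_j$ by $\kappa_j^{-1}=\pi^2\av{1/(\lambda_j\rho_ja_j^2)}$. The Cauchy-Schwarz inequality gives
\begin{equation}
\av{\lambda_j\rho_ja_j^2|f'|^2}\ge\kappa_j\Big(\int_0^\pi|f'|\,dx\Big)^2,\label{cs}
\end{equation}
with equality for $f'\propto1/(\rho_ja_j^2)$. Let $\varphi$ be a real function of this optimal form for $j=1$, advancing by $2$ per period. Applying Eq.~(\ref{hyp}) to $a_1e^{i\varphi}$, we find
\begin{equation}
S[a]+4\kappa_1>0\label{stiff}
\end{equation}
for every periodic $a$ with $a_1>0$. This elimination of a phase is known from inequalities on magnetic rings \cite{ehl}.

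Now let $L_0(c)\ge0$ with $c\ge0$, and let $h$ be any Bloch function. If $h_1$ has a zero, we can multiply its pieces between successive translates of that zero by constant phases. This changes its quasimomentum to $2/\pi$ at no cost, so $L_q(0)[h]\ge S_*[h_1]\ge0$. Otherwise we write $a=|h|$, $h_1=a_1e^{i\varphi}$ and $\Phi=\int_0^\pi|\varphi'|\,dx$. Keeping the phase gradient that was discarded in Eq.~(\ref{dia}), and using Eq.~(\ref{cs}), we get
\begin{equation}
S[h]\ge S[a]+\kappa_1\Phi^2 .\label{gain}
\end{equation}
For $\Phi\ge2$ this is positive by Eq.~(\ref{stiff}), and again $L_q(0)[h]\ge0$.

For $\Phi<2$ the advance of $\varphi$ over a period must be exactly $\pi q$. For $x\le z\le x+\pi$ we then have
\begin{multline}
\Big|\varphi(z)-\varphi(x)-\frac{\pi q}2\Big|\\
=\tfrac12\big|[\varphi(z)-\varphi(x)]-[\varphi(x+\pi)-\varphi(z)]\big|\le\frac\Phi2 .
\end{multline}
Set $\tau=\cos(\Phi/2)$. It follows that $\re\eta_1^*N_1\ge\tau|\eta_1|\av{|\eta_1|}$. Since $v_1\ge0$ and $v_2=0$, this means $B[h]\ge\tau B[a]$, where the forms of $a$ are evaluated at $q=0$. From $|N_j|\le\av{|\eta_j|}$ we get $D[h]\le D[a]$. Equations (\ref{gain}) and (\ref{stiff}) give
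\[
S[h]-\tau^2S[a]\ge\sin^2(\Phi/2)\,\big(S[a]+4\kappa_1\big)\ge0 .
\]
Combining the three estimates,
\begin{equation}
L_q(\tau c)[h]\ge\tau^2L_0(c)[|h|]\ge0 .\label{key}
\end{equation}
This proves stability at every $q$ and in every Bogoliubov band.

To locate the onset we need one more estimate, valid in all three configurations. It comes from Jacobi's ground-state substitution. Let $c\ge0$, and suppose that $L_0(c)$ has a positive eigenfunction $a$ with eigenvalue $\ell\ge0$. In this paragraph $\eta_j$, $\nu_j$, $b_j$ and $\kappa_j$ refer to $a$, and we write $h_j=a_jf_j$. A bar denotes the mean over $[x-\pi,x+\pi]$, so that $\overline{\eta_jf_j}$ is $\cos(\pi q/2)$ times the function $N_j$ of $h$. Subtracting the eigenvalue equation tested on the periodic functions $a_j|f_j|^2$, we find for $\tilde c=c\cos(\pi q/2)$
\begin{align}
L_q(\tilde c)[h]={}&\ell\sum_j\av{|h_j|^2}+\frac\gamma2\av{\eta_1\eta_2|f_1-f_2|^2}\nonumber\\
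&+\sum_j\big(G_j-c\av{w_jv_j\eta_j\Delta_j}\big)\nonumber\\
&+c^2\sum_j\big\langle w_j\big(\nu_j\overline{\eta_j|f_j|^2}-|\overline{\eta_jf_j}|^2\big)\big\rangle .
\end{align}
Here $G_j=\av{\lambda_j\rho_ja_j^2|f_j'|^2}$ and
\begin{multline*}
\Delta_j(x)=\frac1{2\pi}\int_x^{x+\pi}\eta_j(z)\big[\,|f_j(z)-f_j(x)|^2\\
+|f_j(z-\pi)-f_j(x)|^2\,\big]\,dz .
\end{multline*}
The term in $c^2$ is nonnegative by the Cauchy-Schwarz inequality. The two moduli in $\Delta_j$ add up to at most $(G_j/\kappa_j)^{1/2}$ by Eq.~(\ref{cs}), and they are equal when $q=0$. Therefore
\begin{equation}
L_q(\tilde c)[h]\ge\sum_j\Big(1-\frac{cb_j\nu_j}{\beta\kappa_j}\Big)G_j
+\frac\gamma2\av{\eta_1\eta_2|f_1-f_2|^2},\label{gs}
\end{equation}
with $\beta=2$ for all $q$, and $\beta=4$ for $q=0$.

We can now complete the proof of Eq.~(\ref{main}). At $k=k_h$ and $q=0$ the maximum of $\ell(c)$ is zero, since otherwise Eq.~(\ref{H}) would persist beyond $k_h$. Let it be attained at $c_0$. The one-sided derivatives of $\ell$ are the extreme values of $2(B-c_0D)$ on normalized null vectors, and they enclose zero. So there is a real null vector $a$ with $B[a]=c_0D[a]$, and hence
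\[
S[a]=-c_0B[a]=-c_0^2D[a]\le0 .
\]
The component $a_1$ has no zero. If it had one, Eq.~(\ref{hyp}) would give $S[a]>0$ unless $a_1\equiv0$, and in that case $S[a]>0$ because $g_{22}>0$. We take $a_1>0$, so that $B[a]=b_1\nu_1>0$, $D[a]>0$ and $c_0>0$.

If $a_2$ were negative somewhere, replacing it by $|a_2|$ would lower $L_0(c_0)$ below zero. Thus $a_2\ge0$, and $a_2>0$ by the maximum principle. Equation (\ref{stiff}) now reads $c_0b_1\nu_1<4\kappa_1$, while $b_2=0$. By Eq.~(\ref{gs}) with $\beta=4$, every null vector has $f_1=f_2=\mathrm{const}$, so the eigenvalue is simple. The merging argument shows that all flows near $k_h$ that violate Eq.~(\ref{H}) are unstable at small $q$. Together with Eq.~(\ref{key}), this gives $k_d=k_h$.

An explicit bound on $k_h$ follows by inserting constant $h_j$ in $L_0(c)\ge0$. Let
\[
u_j=\frac{J_j}{n_j},\qquad C_{jl}=\frac{2|g_{jl}|\sqrt{\Lambda_j\Lambda_l}\,\av{\rho_j\rho_l}}{n_jn_l}.
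\]
The $2\times2$ matrix with diagonal entries $C_{jj}-(u_j-c)^2$ and off-diagonal entry $-C_{12}$ must be positive semidefinite. Eliminating $c$, we see that Eq.~(\ref{H}) requires
\begin{equation}
|u_1-u_2|\le\max_{\zeta}\Big[\sqrt{C_{11}-\zeta C_{12}}+\sqrt{C_{22}-C_{12}/\zeta}\,\Big],\label{bound}
\end{equation}
where $\zeta>0$ ranges over the values that keep both roots real. At $s=0$ this is the known counterflow threshold of a uniform mixture \cite{law,abad}. The Rb-K mixture of Ref.~\cite{bm} has $\lambda_1=41/87$, $g_{11}\simeq0.021$ and $g_{22}\simeq0.027$, and unit norm on a period means $n_j=1/\pi$. In a shallow lattice the right side of Eq.~(\ref{bound}) is then at most $\sqrt{C_{11}}+\sqrt{C_{22}}\simeq0.21$. This gives $k_h<0.23$ in \textit{A} and $k_h<0.11$ in \textit{B}, both below $1/\pi\simeq0.32$.

When both condensates move, Eq.~(\ref{gs}) with $\beta=2$ proves stability whenever $cb_j\nu_j\le2\kappa_j$ for both species. It follows that \textit{at any fixed depth, $k_d=k_h$ also in configuration C for sufficiently weak interactions, provided that the two effective masses differ.} To see this, multiply all couplings by a small $\epsilon$. The condition on the masses means that $\Lambda_1/n_1\ne\Lambda_2/n_2$ at $k=\epsilon=0$. The $2\times2$ condition above then gives $k_h=O(\epsilon^{1/2})$, and $c=O(\epsilon^{1/2})$ for every admissible $c$ at $k\le k_h$.

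In this range $L_0(c)$ differs from $\sum_j\av{\lambda_j\rho_j|h_j'|^2}$ by a bounded operator of order $\epsilon$. The unperturbed form has a gap above its kernel of constants. On that kernel the perturbation has a negative off-diagonal element of exact order $\epsilon$. The ground state is therefore simple and uniformly close to a constant vector with positive entries, and $cb_j\nu_j/\kappa_j=O(\epsilon)$. Equation (\ref{gs}) gives stability up to $k_h$, and the merging argument gives the onset. The same reduction shows that, in all three configurations, equality in Eq.~(\ref{bound}) yields $k_d$ to leading order in $\epsilon$.

Larger quasimomenta can be reached in the limit $g_{12}\to0$, still at arbitrary depth. Consider first one condensate. We drop the index and write $S[h]=T[h]+2g\av{\rho^2|h|^2}$. Suppose that $S\ge0$ at $q=1$, and let $h$ be a Bloch function. If $h$ has a zero, changing its quasimomentum to $1$ gives $S[h]\ge0$. Otherwise we define, for each $x$, real functions $p_x$ and $r_x$ on $[x,x+\pi]$ by
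\[
p_x(z)+ir_x(z)=e^{-i\pi q/2}\,h(z)\,h^*(x)/|h(x)| .
\]
The values at the two ends are complex conjugate. Thus $p_x$ extends periodically and $r_x$ antiperiodically, and $S[h]=S[p_x]+S[r_x]\ge S[p_x]$. Exchanging the two integrations in $B$ and using the Bloch condition gives $B[h]=\av{|\eta(x)|\,b[p_x]}$. By the mean value theorem, one of the functions $p=p_x$ satisfies
\begin{equation}
S[h]\ge S[p],\qquad B[h]=\av{|\eta|}\,b[p].\label{cut}
\end{equation}
We also have $D[h]\le\av{|\eta|}^2/(4\Lambda)$. For $g>0$, Eq.~(\ref{per}) therefore gives
\[
\max_cL_q(c)[h]=S[h]+\frac{B[h]^2}{D[h]}\ge S[p]+4\Lambda b[p]^2\ge0 .
\]
Hence \textit{a single repulsive condensate, in any smooth periodic potential, is dynamically stable as long as its zone-edge modes are energetically stable.}

Let $k_e$ be the infimum of the $k$ at which $S$ has a negative direction at $q=1$. \textit{In the lattice $s\cos^2x$ with $s\ne0$, a single condensate has $k_d=k_e$.} Indeed, at $q=1$ a real $h$ has imaginary $N$, so that $B[h]=0$. A real negative direction of $S$ is then negative for $L_1(c)$ at every real $c$. The merging argument applies with $c_0=0$, once we know that the lowest antiperiodic level of $S$ is simple. In the coordinate $y$, the form $S/\Lambda$ belongs to the Hill operator
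\begin{equation}
-\partial_y^2+U-4k^2,\qquad U=2g\lambda\rho^3/\Lambda^2 .\label{hill}
\end{equation}
Symmetric decreasing rearrangement of $\rho$ about the minimum of $V$ does not raise the energy $\av{\lambda(\partial_x\sqrt\rho)^2+V\rho+g\rho^2/2}+\Lambda k^2$ \cite{kawohl}. By uniqueness, $\rho$ is even and monotone on each half cell. It is strictly monotone because it is analytic and not constant, and the same holds for $U$.

The first gap of such a potential is open \cite{huang}, for the following reason. The antiperiodic problem splits into two problems on a half cell, each with one Dirichlet end and one Neumann end. Take the ground state that vanishes at the minimum of $U$, and rearrange it monotonically so that it vanishes at the maximum. The gradient term does not increase and the potential term strictly decreases. The two ground levels therefore differ, which completes the proof. Energetic and dynamical instability thus begin where $4k^2$ first exceeds, respectively, the bottom and the top of the lowest band of $-\partial_y^2+U$. Since $U>0$, we have $k_d>1/2$.

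We return to configurations \textit{A} and \textit{B}, with the moving species again labeled $1$. For any $\zeta>0$ we have $2|\eta_1\eta_2|\le\zeta|\eta_1|^2+|\eta_2|^2/\zeta$. So $L_q(c)\ge L^{(1)}_q(c)+L^{(2)}_q(c)$, where the two uncoupled forms contain the true densities and the couplings $g_{11}-\gamma\zeta$ and $g_{22}-\gamma/\zeta$. \textit{The flow is dynamically stable if, for some $\zeta>0$ and some real $c$,}
\begin{equation}
L^{(1)}_0(c)\ge0,\qquad L^{(2)}_0(c)\ge0,\qquad L^{(1)}_1(0)\ge0 .\label{ends}
\end{equation}
To prove this we apply Eq.~(\ref{cut}), which did not use the sign of $g$, to $h_1$. With $\tau=\nu_1[p]/\av{|\eta_1|}\in[-1,1]$ it gives $L_q^{(1)}(\tau c)[h_1]\ge L_0^{(1)}(c)[p]\ge0$. If $h_1$ has a zero we take $\tau=0$ instead. In either case $L_q^{(2)}(\tau c)[h_2]\ge L_0^{(2)}(c)[|h_2|]\ge0$, because $v_2=0$ and $|\tau|\le1$.

At $g_{12}=0$ the inequalities (\ref{ends}) can be met strictly until either the two middle sound velocities meet or a zone-edge mode reaches zero energy. By continuity, any closed range of $k$ before the first of these events is stable for small enough $|g_{12}|$. Among all the phonon-antiphonon resonances, only those at $q\to0$ and $q=1$ can therefore limit the stable range in this limit, however deep the lattice.

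In summary, the equation of state determines the energetic threshold of a miscible mixture in a lattice. It also determines the dynamical threshold when one condensate is at rest and $k_h\le1/\pi$, and when two weakly interacting condensates of different effective mass move together. In these cases a $4\times4$ matrix replaces the diagonalization of the Bogoliubov problem over the whole zone. Elsewhere we have, for the mixture, only the sufficient conditions for stability that follow from Eqs.~(\ref{gs}) and (\ref{ends}), and the extension of Eq.~(\ref{main}) allowed by Eq.~(\ref{hyp}). We do not know whether $1/\pi$ can be replaced by $1/2$, beyond which zone-edge modes may intervene. Immiscible mixtures, nonlinear stability and the shape of the diagrams far above threshold lie outside the present analysis.

\begin{thebibliography}{99}
\bibitem{wuniu} B. Wu and Q. Niu, Phys. Rev. A \textbf{64}, 061603(R) (2001); New J. Phys. \textbf{5}, 104 (2003).
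\bibitem{exp} L. Fallani \textit{et al.}, Phys. Rev. Lett. \textbf{93}, 140406 (2004); L. De Sarlo \textit{et al.}, Phys. Rev. A \textbf{72}, 013603 (2005).
\bibitem{machholm} M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{67}, 053613 (2003).
\bibitem{danshita} I. Danshita and S. Tsuchiya, arXiv:cond-mat/0610582.
\bibitem{bcdk} J. C. Bronski, L. D. Carr, B. Deconinck, and J. N. Kutz, Phys. Rev. Lett. \textbf{86}, 1402 (2001).
\bibitem{bronski} J. C. Bronski and Z. Rapti, arXiv:cond-mat/0504304.
\bibitem{bm} G. Barontini and M. Modugno, arXiv:0904.4810.
\bibitem{hooley} S. Hooley and K. A. Benedict, arXiv:cond-mat/0610364.
\bibitem{tb} G.-R. Jin, C. K. Kim, and K. Nahm, arXiv:quant-ph/0412153; J. Ruostekoski and Z. Dutton, arXiv:0707.2571.
\bibitem{law} C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A \textbf{63}, 063612 (2001).
\bibitem{abad} M. Abad, A. Recati, S. Stringari, and F. Chevy, Eur. Phys. J. D \textbf{69}, 126 (2015).
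\bibitem{recent} T. Zawi\'slak, S. Stringari, and A. Recati, arXiv:2508.04398; P.-\'E. Larr\'e, C. Michel, and N. Cherroret, arXiv:2601.16005.
\bibitem{hydro} E. Taylor and E. Zaremba, Phys. Rev. A \textbf{68}, 053611 (2003); T. Zawi\'slak, M. \v{S}indik, S. Stringari, and A. Recati, Phys. Rev. Lett. \textbf{134}, 226001 (2025).
\bibitem{leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970); G. Chauveau \textit{et al.}, arXiv:2302.01776.
\bibitem{lieb} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed. (AMS, Providence, 2001).
\bibitem{duffin} R. J. Duffin, J. Rational Mech. Anal. \textbf{4}, 221 (1955).
\bibitem{kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
\bibitem{ehl} P. Exner, E. M. Harrell, and M. Loss, in \textit{Mathematical Results in Quantum Mechanics} (Birkh\"auser, Basel, 1999), p. 47; J. Dolbeault, M. J. Esteban, A. Laptev, and M. Loss, J. Math. Phys. \textbf{59}, 051504 (2018).
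\bibitem{kawohl} B. Kawohl, \textit{Rearrangements and Convexity of Level Sets in PDE} (Springer, Berlin, 1985).
\bibitem{huang} M.-J. Huang, Proc. Amer. Math. Soc. \textbf{125}, 775 (1997).
\end{thebibliography}

\end{document}
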